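\documentclass[12pt]{article}
\usepackage[a4paper,height=240mm,width=165mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\renewcommand\P{{\mathbb P}}
\newcommand\Sb{{\mathbb S}}
\newcommand\ee{{\mathbf e}}
\newcommand\mm{{\mathfrak m}}
\newcommand\J{{\mathcal J}}
\let\div=\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}

\title{The sharp localization of the magnetic field\\ for finite energy solutions of the equations\\ of magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the magnetic field of a Leray solution of the magnetohydrodynamics equations in $\R^3$ decays at spatial infinity. Suppose that the initial velocity belongs to $L^p$ with a weight of order $\theta$, where $2\le p<3$. We prove that the flow conserves the localization of the magnetic field up to the order $3p\theta/(3-p)$, and that this threshold is optimal for all values of the viscosity and of the resistivity. For the mild solutions, which correspond to $p>3$, there is no such threshold. The optimality relies on a cascade of dynamos driven by freely decaying vortices.
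\end{abstract}

\section{Introduction}

The motion of a viscous, resistive and incompressible plasma filling $\R^3$ is described by
\begin{equation*}
\left\{\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla\pi=\nu\Delta u\\
&\partial_tB=\curl(u\times B)+\Delta B\\
&\div u=\div B=0,\qquad (u,B)(0)=(u_0,B_0).
\end{aligned}\right.\tag{MHD}
\end{equation*}
Here $u$ is the velocity, $B$ the magnetic field and $\pi$ the total pressure. The resistivity has been scaled to one, and $\nu>0$ is arbitrary.

Brandolese and Vigneron \cite{BV} studied the spatial localization of the local mild solutions issued from weighted $L^p$ spaces with $p>3$. They found that the two fields behave very differently. The decay of $u$ is limited by the pressure, as for the Navier--Stokes equations \cite{BM}, and by the decay of $B$. By contrast, every algebraic decay rate of $B$ persists, however poorly localized $u$ may be.

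For general data of finite energy only weak solutions are available. Their velocity need not be bounded for small times, even far from the origin, and the method of \cite{BV} does not apply. Much has been learned recently about their instability. Following the program of Jia and \v Sver\'ak \cite{JS}, non-uniqueness for the Navier--Stokes equations was obtained with a force in \cite{ABC}, and without force in \cite{HWY,HQSZ}. For (MHD), see \cite{XZ} for the forced problem and \cite{Dai} for solutions outside Leray's class. These works do not address localization. We show here that for weak solutions the velocity does limit the decay of the magnetic field, and we compute the exact limit.

\paragraph{Definitions and notations.}
\begin{enumerate}
\item We write $v=(u,B)$. A \emph{Leray solution} is a weak solution $v\in L^\infty_tL^2\cap L^2_t\dot H^1$, weakly continuous in time, that satisfies the energy inequality and the local energy inequality, initial time included. Such solutions exist globally for all divergence-free $v_0\in L^2$, see \cite{HX}.
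\item The space $L^p_\theta$ is normed by $\|(1+|x|)^\theta f\|_p$. The \emph{order of localization} of $f$ is
$$\theta_p(f)=\sup\bigl\{\theta\,;\ \|f\|_{L^p(|x|>R)}=O(R^{-\theta})\text{ as }R\to\infty\bigr\}.$$
If $f\in L^2$, the $L^2$ decay rate of \cite{BV} is $\eta(f)=\theta_2(f)+3/2$.
\item We set $p^*=3p/(3-p)$, and $G_t$ denotes the heat kernel of $\R^2$ or $\R^3$.
\end{enumerate}

\paragraph{Main results.}
Our first theorem holds for every Leray solution and at every positive time.

\begin{theorem}\label{T1}
Let $2\le p<3$, and let $(u,B)$ be a Leray solution with $u_0,B_0\in L^2\cap L^p$. For each $t>0$ there are $C,c>0$ such that, for all large $R$,
\begin{equation}\label{main}
\|B(t)\|_{L^p(|x|>2R)}\le C\Bigl(\|B_0\|_{L^p(|x|>R)}+\|u_0\|_{L^p(|x|>R)}^{\,p^*}+e^{-cR^2}\Bigr).
\end{equation}
In particular $\theta_p(B(t))\ge\min\{\theta_p(B_0)\,;\,p^*\theta_p(u_0)\}$.
\end{theorem}

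For $p=2$ this reads $\eta(B(t))\ge\min\{\eta(B_0)\,;\,6\eta(u_0)-15/2\}$. The induction equation is linear and homogeneous in $B$, so one might take the second term of \eqref{main} for a defect of the proof. In fact it cannot be removed, and its exponent is the right one.

\begin{theorem}\label{T2}
Let $2\le p<3$ and $\theta,T>0$. There exist $u_0\in L^2\cap L^p_\theta$ and a Leray solution with datum $(u_0,0)$, smooth on $(0,T]\times\R^3$, such that
$$\theta_p(B(t))=p^*\theta\qquad\text{for all }0<t\le T.$$
\end{theorem}

This solution is assembled from small copies of the following one.

\begin{theorem}\label{T3}
There exist a compactly supported field $u_\star$, with $|u_\star(x)|\le C/|x|$, and a global Leray solution $Z=(u,B)$ with datum $(u_\star,0)$, such that $\|Z(t)\|_\infty\le C\min\{t^{-1/2};t^{-3/4}\}$, $u\times B\in L^1((0,\infty)\times\R^3)$ and
$$\mathbf m=\int_0^\infty\!\!\int u\times B\,dx\,dt\neq0 .$$
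\end{theorem}

These data also admit solutions with $B\equiv0$. They are singular at isolated points, so our results say nothing about the regularity problem for smooth data.

\paragraph{Physical interpretation.}
An eddy of size $\ell$ and speed $1/\ell$ has an $L^p$ norm of order $\epsilon=\ell^{3/p-1}$, which is small when $p<3$. Such eddies can therefore hide far away in a localized flow. Theorem~\ref{T3} says that an eddy can convert a fixed fraction of its energy into magnetic energy, without any seed field. It dies at time $\ell^2$, leaving a field close to $\ell^3\curl(\mathbf mG_t)$, and $\ell^3=\epsilon^{p^*}$. Theorem~\ref{T1} says that no mechanism is more efficient.

\paragraph{Main methods and organization of the paper.}
Section~\ref{S2} contains two linear estimates. In Section~\ref{S3} we prove Theorem~\ref{T1}, using Calder\'on's splitting \cite{Cal} and partial regularity.

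Section~\ref{S4} shows that Batchelor's vortex \cite{Bat}, started at time $\tau$, amplifies magnetic fields by a factor close to $\tau^{-\sigma}$, with $\sigma$ as large as we please. The mechanism is Ponomarenko's \cite{Pon,Gil}; for steady smooth flows it was justified in \cite{NV}. Axisymmetric perturbations of the velocity, on the other hand, grow only by a \emph{fixed} power of $1/\tau$. This gap allows us in Section~\ref{S5} to truncate the vortex and to superpose its dilates. The closest earlier construction is \cite{HQSZ}, where a geometric array of elongated swirls passes a velocity perturbation from scale to scale through a point multipole. Our nonlinear step uses a spectral splitting in similarity variables, as in \cite{JS,ABC}. Theorem~\ref{T2} is proved in Section~\ref{S6}.

\section{The integral form of the equations}\label{S2}

Let $S(t)=(e^{\nu t\Delta},e^{t\Delta})$, and let $\P$ be the Leray projector. With a suitable symmetric bilinear form $Q$, (MHD) reads
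\begin{equation}\label{IE}
v=S(t)v_0-\Sb Q(v,v),\qquad \Sb F(t)=\int_0^tS(t-s)\P\div F(s)\,ds .
\end{equation}
The kernel of $S(t)\P\div$ is bounded by $C(\sqrt t+|x|)^{-4}$, see \cite{BV}. We use two standard facts. A solution of \eqref{IE} in $C([0,T];L^2)$ that is bounded for $t\ge s$, for each $s>0$, is smooth for $t>0$ and is a Leray solution. The equations linearized at a bounded field $V$ have the smoothing properties of the heat equation on time intervals of length $\ll\|V\|_\infty^{-2}$.

We shall need two estimates for the induction equation. For the first one, set
$$\kappa(V)=\sup_t\int|t-s|^{-1/2}\|V(s)\|_\infty\,ds .$$

\begin{lemma}\label{Lkato}
Let $\kappa=\kappa(V)$ be small enough, and let $B\in L^\infty_tL^2$ solve $\partial_tB-\Delta B=\curl(V\times B)+f+\div F$, with $f,F\in L^1_t(L^1+L^2)$. Then
$$B(t)=K(t,0)B(0)+\int_0^t\bigl(K(t,s)f(s)+K'(t,s)F(s)\bigr)\,ds.$$
The kernels of $K$ and $K'$ differ from those of $e^{(t-s)\Delta}$ and $e^{(t-s)\Delta}\div$ by at most $C\kappa G_{2(t-s)}$ and $C\kappa(t-s)^{-1/2}G_{2(t-s)}$ respectively.
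\end{lemma}

\begin{proof}
Iterate Duhamel's formula. Each iteration gains a factor $C\kappa$, because $|\nabla G_t|\le Ct^{-1/2}G_{2t}$, $G_{2t}*G_{2s}=G_{2(t+s)}$ and $(ts)^{-1/2}\le(t+s)^{-1/2}(t^{-1/2}+s^{-1/2})$.
\end{proof}

We shall apply this lemma to $\chi B$, where $(u,B)$ is a Leray solution and $\chi(x)$ is a cutoff. The commutators are supported in the support of $\nabla\chi$ and are bounded in $L^1+L^2$ by the energy. At distance $d\ge1$ from that support they contribute $O(e^{-cd^2})$ in $L^2\cap L^\infty$, on bounded time intervals.

The second estimate involves Gaussian weights in $\R^n$, $n=2,3$. We set
$$\|f\|_{(T)}^2=\int|f|^2e^{|x|^2/4T}dx,\qquad |f|_T=T^{(n+2)/4}\|f\|_{(T)} .$$
On a time interval where $T=t+\text{const}>0$, we write $\J(h)=\int hT^{-1/2}dt+(\int h^2dt)^{1/2}$.

\begin{lemma}\label{Lgauss}
Let $B$ have mean zero and solve $\partial_tB-\Delta B=\curl(V\times B+E)$ on $[s,s']$. Then
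$$\sup|B|_T\le Ce^{C\J(\|V\|_\infty)^2}\bigl(|B(s)|_{T(s)}+\J(|E|_T)\bigr).$$
The same bound, multiplied by $1+\log(T(s')/T(s))$, holds for $\J(T^{-1}|\,|x|B|_T)$.
\end{lemma}

\begin{proof}
In the variables $\xi=x/\sqrt T$ and $\log T$, the heat equation for $T^{(n+1)/2}B$ is generated by $-\mathcal A$, where $\mathcal A=-\Delta-\frac12\xi\cdot\nabla-\frac{n+1}2$. This operator is self-adjoint in $L^2(e^{|\xi|^2/4}d\xi)$, with compact resolvent. Its eigenvalues are $(k-1)/2$, $k\ge0$. They correspond to the solutions $P(\nabla)G_T$ with $P$ homogeneous of degree $k$. Hence $D=\langle\mathcal AB,B\rangle\ge0$, and $D+|B|_T^2$ controls the squared norms of $\nabla_\xi B$ and $\xi B$. With $\alpha=\sqrt T\|V\|_\infty$ and $e=\sqrt T|E|_T$ we obtain
$$T\partial_t|B|_T^2+D\le C(\alpha+\alpha^2)|B|_T^2+Ce|B|_T+Ce^2 .$$
Gronwall's lemma gives both claims.
\end{proof}

\section{Localization estimates for weak solutions}\label{S3}

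We use the regularity criterion of \cite{HX,MNS}, whose proof does not depend on the value of $\nu$. There is $\epsilon_0>0$ such that, if a Leray solution satisfies $r^{-2}\iint(|v|^3+|\pi|^{3/2})\le\epsilon_0$ on $(t-r^2,t)\times\{|x-x_0|<r\}$, then $r|v|+r^2|\nabla v|\le C$ on the cylinder of radius $r/2$ with the same top center.

Fix $T>0$. In this section the constants depend only on $T$, $p$, $\nu$ and a bound for $\|v_0\|_2$. Set
$$\epsilon=\|v_0\|_{L^p(|x|>R)},\quad \epsilon_B=\|B_0\|_{L^p(|x|>R)},\quad\mu(t)=\epsilon\, t^{\frac12-\frac3{2p}},\quad\omega(t)^2=\mu(t)^2+R^{-1}t^{1/8}.$$

\begin{proposition}\label{Pfar}
Let $R$ be large, $0<t\le T$, and let $\mu=\mu(t)$ be small enough. Then
\begin{equation}\label{far}
|v(t,x)|\le Ct^{-1/2}\omega(t)^{2/5}\qquad(|x|>3R/2).
\end{equation}
Moreover, on $(0,t)$ we have $v=V+w$, where $\kappa(V)\le C\mu$, the magnetic part of $V$ is bounded in $L^p$ by $C\epsilon_B$, and $\|w(s)\|^2_{L^2(|x|>3R/2)}\le C\sqrt t$.
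\end{proposition}

\begin{proof}
Let $r=\sqrt t$ and $R_k=(11+k)R/10$. A cutoff and Bogovskii's operator give a divergence-free $v_0'\in L^2$ that equals $v_0$ for $|x|>R_0$. It satisfies $\|v_0'\|_p\le C\epsilon$, and the same bound with $\epsilon_B$ for its magnetic part. Put
$$V(s)=S(s)\P\bigl(v_0'\mathbf 1_{\{|v_0'|\le\mu/r\}}\bigr),\qquad w=v-V .$$
Then $\|w(0)\|^2_{L^2(|x|>R_0)}\le C\mu^2r$, $\|V(s)\|_4\le C\mu r^{-1/4}$ and $\|V(s)\|_\infty\le C\mu r^{-1/4}s^{-3/8}$. The claims about $V$ follow.

The field $w$ solves (MHD) with a source $\div F$, where $|F|\le C(|V||w|+|V|^2)$. Since $V$ lies in the energy space and in $L^2_tL^\infty$, $w$ satisfies the corresponding local energy inequality. Let
$$E_k=\sup_{s\le t}\int_{|x|>R_k}|w|^2+\int_0^t\!\!\int_{|x|>R_k}|\nabla w|^2 .$$
Sobolev's inequality gives $\iint_{|x|>R_k}|w|^3\le Ct^{1/4}E_k^{3/2}$. For $|x|>R_k+R/20$ we split the pressure according to its source, as $\pi_1+\pi_2+\pi_3$, with
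$$\iint|\pi_1|^{3/2}\le Ct^{1/4}E_k^{3/2},\qquad\iint|\pi_2|^2\le C(\mu^2E_k+\mu^4r),\qquad|\pi_3|\le CR^{-3}.$$
Take the test function $\phi^2$, where $\phi=0$ for $|x|<R_k+R/20$ and $\phi=1$ for $|x|>R_{k+1}$. The term $\iint\phi^2|V|^2|w|^2$ is absorbed because $\mu$ is small, and we are left with
$$E_{k+1}\le C\mu^2r+CR^{-1}\bigl(t^{1/4}E_k^{3/2}+t^{1/2}E_k+t^{3/4}E_k^{1/2}\bigr).$$
From $E_0\le C$ we get $E_1\le Ct^{1/4}$, and then $E_2\le C\omega^2r$, where $\omega=\omega(t)$.

For $|x|>3R/2$, the quantity in the regularity criterion at $(t,x)$ is therefore at most $C(\omega^3+R^{-9/2})$. So $|\nabla v(t)|\le Cr^{-2}$ on the ball of center $x$ and radius $r/2$. On this ball $\int|v(t)|^2\le C\omega^2r$, and \eqref{far} follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We estimate $B(T)$. Fix a small $\mu_0$ and define $t_*$ by $t_*^{3/2}=(\epsilon/\mu_0)^{p^*}$, so that $\mu(t_*)=\mu_0$ if $\epsilon>0$. For large $R$ we have $t_*\le T/2$. Let $V=(V^u,V^B)$ and $w=(w^u,w^B)$ be given by the proposition at time $t_*$. In the region $|x|>3R/2$ write $u\times B=\tilde V\times B+E$, where
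$$(\tilde V,E)=(V^u,\ w^u\times w^B+w^u\times V^B)\ \text{ for }t<t_*,\qquad(\tilde V,E)=(u,0)\ \text{ for }t>t_* .$$
Extend $\tilde V$ and $E$ by zero. By \eqref{far}, $\kappa(\tilde V)\le C(\mu_0^{2/5}+R^{-1/5})$, which is small. The first part of $E$ is bounded in $L^1_tL^1$ by $Ct_*^{3/2}$. The second is bounded in $L^1_tL^q$ by $C\epsilon_B$, where $1/q=1/2+1/p$. Apply Lemma~\ref{Lkato} to $\chi B$, with $\chi=0$ for $|x|<3R/2$ and $\chi=1$ for $|x|>7R/4$. This gives
$$\|B(T)\|_{L^p(|x|>2R)}\le C(\epsilon_B+\epsilon^{p^*}+e^{-cR^2}),$$
which implies \eqref{main}.
\end{proof}

\begin{corollary}\label{Cfar}
If $v_0$ is supported in the unit ball and $\|v_0\|_2\le1$, then $|v(t,x)|\le C\sqrt t/|x|$ for $t\le T$ and $|x|\ge C$.
\end{corollary}

\begin{proof}
By \eqref{far} with $\epsilon=0$, we have $\sqrt t\,|v|\le C(t/|x|)^\alpha$ for large $|x|$, with $\alpha=1/40$. Insert this in \eqref{IE}. The datum and the sources located in $\{|x'|<|x|/2\}$ contribute $O(t|x|^{-4})$ to $v$. So $\alpha$ can be replaced by $\min\{2\alpha;1\}$, and we iterate.
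\end{proof}

\section{Dynamo action of a diffusing vortex}\label{S4}

Write $x=(y,x_3)$, and let $(r,\phi)$ be the polar coordinates of $y$. Set $\Delta_n=\partial_r^2+\frac{n-1}r\partial_r$ and $\ee=(1,i,0)$. A complex vector field has \emph{mode one} if its cylindrical components are proportional to $e^{i\phi}$. The induction equation with an axisymmetric velocity preserves this property. We put
$$\mm(B)=\int(y_1-iy_2)B_3,\qquad\Phi_T=\tfrac i2\curl(\ee\,G_T).$$
Then $\mm(\curl E)=-i\int\bar\ee\cdot E$ and $\mm(\Phi_T)=1$. Among divergence-free fields of mode one in $\R^3$, the kernel of $\mathcal A$ is spanned by $\Phi_1$, and the projection onto it is $\mm(\cdot)\Phi_1$.

\subsection{The column}

Let $0<a<1/2$, $\sigma\gg1$, $\Gamma=4\nu\sigma^2$ and $0<\delta\le1$. Let $\chi$ be a smooth radial cutoff with values in $[0,1]$, equal to $1$ for $|\cdot|\le1/2$ and to $0$ for $|\cdot|\ge1$. Define
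$$U(t)=e^{\nu t\Delta}\bigl(4\nu\Gamma A-(1-2a)\nu\Gamma\curl A\bigr)=r\Omega\,e_\phi+We_3,\qquad A=\frac{\chi(r/\delta)}r\,e_\phi .$$
Since $U\cdot\nabla U=-r\Omega^2e_r$ is a gradient, $U$ solves the Navier--Stokes equations. Replacing $\chi$ by $1$ gives Batchelor's vortex,
$$\Omega^0=\frac\Gamma t\,\frac{1-e^{-\varrho}}\varrho,\qquad W^0=-\Bigl(\frac12-a\Bigr)\frac\Gamma t\,e^{-\varrho},\qquad\varrho=\frac{r^2}{4\nu t}.$$
The differences $\Omega^1=\Omega-\Omega^0$ and $W^1=W-W^0$ are smooth up to $t=0$, where they vanish near the axis. The datum $U(0)$ is a measure of mean zero supported in $\{r\le\delta\}$, and it is the curl of an integrable field with the same support property. Uniformly in $\delta$,
\begin{equation}\label{Ubound}
\|U\|_\infty\le C\min\{t^{-1};\delta t^{-3/2}\},\qquad|\Omega|+|r\partial_r\Omega|+|W|\le C\min\{t^{-1};\delta^2t^{-2}\}.
\end{equation}

We shall start the column at a small time $\tau$. This is the last parameter to be chosen, and constants may depend on all the others. We write
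$$X\preceq Y\quad\text{if}\quad X\le C\tau^{-N}Y\ \text{ with an absolute exponent }N,$$
and $O_*(Y)$ for a quantity of size $\preceq Y$. The point is that $N$ does not depend on $\sigma$. We set
\begin{equation}\label{param}
\sigma_1=0.9999\,\sigma,\quad\varepsilon=\tau^{\sigma/100},\quad\Lambda=\tau^{-\sigma}=\varepsilon^{-100},\quad L=\varepsilon^{-3},\quad\lambda=L^4 ,
\end{equation}
so that $\tau^{-\sigma_1}=\varepsilon^{0.01}\Lambda$. We take $\sigma$ so large that $\tau^{-N}\varepsilon^{0.01}\to0$ for the finitely many exponents $N$ that occur.

\subsection{The growth rate}

Let $\widehat B(t,y)e^{iqx_3}$ be a divergence-free solution of mode one of the induction equation with velocity $U$. Its horizontal part is $e^{-q^2t}b\,e^{iqx_3}$, where
\begin{equation}\label{beq}
\partial_tb=\Delta b-i(\Omega+qW)b+r\partial_r\Omega\;b_re_\phi .
\end{equation}
By smoothness, $b_\phi-ib_r$ vanishes to second order on the axis. Write
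$$b_r=f_1e^{i\phi},\qquad b_\phi-ib_r=\frac{\sigma r^2}{\sqrt2\,t}f_2e^{i\phi},\qquad g=-\frac{t^2\partial_r\Omega}{\sigma^2r}.$$
The singular terms of the vector Laplacian then disappear, and $F=(f_1,f_2)$ solves
\begin{equation}\label{Feq}
\bigl(\partial_t+i(\Omega+qW)\bigr)F=\begin{pmatrix}\Delta_2&0\\0&\Delta_6+1/t\end{pmatrix}F-\frac{\sqrt2\,\sigma}t\begin{pmatrix}0&i\\g&0\end{pmatrix}F .
\end{equation}
Let $\mathcal H=L^2(r\,dr)$. For $n\ge2$ and any nondecreasing weight $\psi(r)>0$,
\begin{equation}\label{sign}
\operatorname{Re}\int\bar f\,(\Delta_n-\Delta_2)f\,\psi\,r\,dr=\frac{n-2}2\int\psi\,\partial_r|f|^2dr\le0 .
\end{equation}
For Batchelor's vortex $g=2\int_0^1se^{-s\varrho}ds\in(0,1]$. The Hermitian part of the last matrix in \eqref{Feq} then has norm at most $1/\sqrt2$. Hence, for the column,
\begin{equation}\label{Fup}
\partial_t\|F\|_{\mathcal H}\le\bigl((\sigma+1)/t+C\bigr)\|F\|_{\mathcal H}\qquad(t\le2).
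\end{equation}

\begin{lemma}\label{Lup}
For $\tau\le s\le t\le2$ we have $\|\widehat B(t)\|_2\preceq(t/s)^\sigma\|\widehat B(s)\|_2$, uniformly in $q$.
\end{lemma}

\begin{proof}
For $t\le s+\tau^3$ this follows from \eqref{Ubound}. At time $s+\tau^3$, smoothing gives $\|F\|_{\mathcal H}\le C\|b\|_{H^4}\preceq e^{q^2(s+\tau^3)}\|\widehat B(s)\|_2$. Afterwards \eqref{Fup} bounds $\widehat B_r$. We conclude by the energy inequality $\partial_t\|\widehat B\|_2\le C\|\nabla U\|_\infty\|\widehat B_r\|_2$.
\end{proof}

In the rest of this section $q=1$. The potential in \eqref{beq} is then $O(1/t)$. Since $\frac rt|b||\nabla b|\le\frac32|\nabla b|^2+\frac{r^2}{6t^2}|b|^2$, the weighted energy inequality gives
\begin{equation}\label{conf}
\partial_t\|b\|_{(t)}^2+c\|\nabla b\|^2_{(t)}+ct^{-2}\|rb\|^2_{(t)}\le Ct^{-1}\|b\|_2^2 .
\end{equation}
Thus $L^2$ bounds imply weighted bounds and compactness. We now show that the exponent $\sigma$ is almost attained by a point source.

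\begin{lemma}\label{Lgrowth}
Let $a$ be small and $\sigma$ large. Let $b$ solve \eqref{beq} with the coefficients $(\Omega^0,W^0)$ and $b(1)=\ee\,\delta_0$. Then $\sup_{t\ge2}t^{-\sigma_1}\|b(t)\|_2=\infty$.
\end{lemma}

\begin{proof}
We have $\Omega^0+W^0=\frac\Gamma t(\frac12+a-h(\varrho))$, where
$$h(\varrho)=\int_0^1(1-e^{-s\varrho})\,ds-(\tfrac12-a)(1-e^{-\varrho})\ge a(1-e^{-\varrho}),\qquad h'(0)=a .$$
Use the variables $S=\sigma\log t$ and $\rho=r\sqrt{\sigma/t}$. Then $F_\sigma=\sigma^{-1}t^{i\Gamma(1/2+a)}e^{r^2/8t}F$ solves $\partial_SF_\sigma=\mathcal L_\sigma F_\sigma$, where
$$\mathcal L_\sigma=\begin{pmatrix}\Delta_2&-i\sqrt2\\-\sqrt2\,g&\Delta_6\end{pmatrix}+ih_\sigma-\frac{\rho^2}{16\sigma^2}-\frac1{2\sigma},\qquad h_\sigma=4\nu\sigma\,h\Bigl(\frac{\rho^2}{4\nu\sigma}\Bigr).$$
As above, $\operatorname{Re}\mathcal L_\sigma\le1$ in $\mathcal H$. Duhamel's formula gives $F_\sigma-(G_S,0)\to0$ in $\mathcal H$ as $S\to0$.

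\emph{The limit problem.} For $\sigma=\infty$ we have $g=1$ and $h_\infty=a\rho^2$, and there is an explicit solution. Let $\gamma=(1-i)\sqrt{2a}$ and $\gamma'=(1+i)\sqrt{1-2a}$, and put
$$F_\infty=\frac{\gamma\,e^{-\frac14\gamma\coth(\gamma S)\rho^2}}{4\pi\sinh\gamma S}\Bigl(Y,\ \frac i{\sqrt2}Y'\Bigr),\qquad Y(S)=\frac{\gamma\sinh\gamma'S}{\gamma'\sinh\gamma S}.$$
Indeed $\gamma^2=-4ia$, so the system reduces to $Y''+2\gamma\coth(\gamma S)Y'=2iY$. This holds because $\gamma'^2=\gamma^2+2i$. We have $F_\infty-(G_S,0)\to0$ as $S\to0$. With $z_0=\gamma'-2\gamma$, the function $e^{-z_0S}F_\infty$ has a nonzero limit in $\mathcal H$ as $S\to\infty$. Fix $a$ so small that $\operatorname{Re}z_0>0.9999$. On bounded intervals $\|(\mathcal L_\sigma-\mathcal L_\infty)F_\infty\|\le C\sigma^{-1}S^{-1/2}$, so $F_\sigma-F_\infty\to0$ there as $\sigma\to\infty$.

\emph{A resolvent bound.} For bounded $z$ and $1\le\sigma\le\infty$,
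\begin{equation}\label{res}
\|\partial_\rho F\|+\|h_\sigma^{1/2}F\|\le C\bigl(\|F\|+\|(z-\mathcal L_\sigma)F\|\bigr).
\end{equation}
The first term is estimated by the real part of $\langle(z-\mathcal L_\sigma)F,F\rangle$. The second is estimated by its imaginary part, after inserting a cutoff that vanishes near $\rho=0$. Now $h_\sigma\ge c\min\{\rho^2;\sigma\}$, so \eqref{res} gives compactness in $\mathcal H$, both for $\sigma=\infty$ and along sequences $\sigma\to\infty$.

In particular $(2-\mathcal L_\infty)^{-1}$ is compact on the span of the eigenfunctions of $\mathcal L_\infty$, whose eigenvalues are therefore discrete. Choose a closed disc $\mathcal D\subset\{\operatorname{Re}z>0.9999\}$, with $z_0$ and $2$ in its interior and no eigenvalue on its boundary. By compactness, $\|F\|\le C\|(z-\mathcal L_\sigma)F\|$ for $z\in\partial\mathcal D$ and all large $\sigma$.

\emph{Conclusion.} Suppose that the lemma fails along a sequence $\sigma\to\infty$. By \eqref{conf}, \eqref{sign} and the second line of \eqref{Feq}, $\|F_\sigma(S)\|\le C_\sigma e^{0.9999S}$ for $S\ge1$. So
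$$\widehat F_\sigma(z)=\int_1^\infty e^{-z(S-1)}F_\sigma(S)\,dS$$
is holomorphic near $\mathcal D$, and $(z-\mathcal L_\sigma)\widehat F_\sigma=F_\sigma(1)$. These functions are uniformly bounded on $\partial\mathcal D$, hence on $\mathcal D$. Near $z=2$ they converge to $\widehat F_\infty$. By Vitali's theorem $\widehat F_\infty$ extends holomorphically to the interior of $\mathcal D$. This is absurd, since $\|\widehat F_\infty(z_0+s)\|\to\infty$ as $s\downarrow0$.
\end{proof}

Next we pass to the column. The equations \eqref{beq} for different values of $\delta$ are conjugate under $(t,y)\mapsto(\delta^2t,\delta y)$.

\begin{lemma}\label{Lanc}
Let $b^\tau$ solve \eqref{beq} with $b^\tau(\tau)=\ee\,\delta_0$. For each $\delta$ there are a sequence $\tau\to0$ and numbers $N_\tau\ge c\tau^{-\sigma_1}$ such that $\|b^\tau(t)\|_{(t)}\le CN_\tau$ for $t\ge2\tau$, and $b^\tau/N_\tau$ converges to a solution $b_\delta$ on $(0,\infty)$.

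Moreover $\|b_\delta(t)\|_{(t)}\le C(t^k+t^{-k})$, with $C$ and $k$ independent of $\delta$. Along a sequence $\delta\to0$, $b_\delta$ converges to $P(\nabla)G_t$, where $P\ne0$ is a homogeneous vector polynomial.
\end{lemma}

\begin{proof}
Take first $\delta=1$, and let $\tilde b^\tau$ be the analogous solution for Batchelor's vortex. Choose for $1/\tau$ a sequence of record times of the unbounded function in Lemma~\ref{Lgrowth}, and set $N_\tau=\|\tilde b^\tau(1)\|_2$. By scaling, $N_\tau\ge\tau^{-\sigma_1}$ and
$$N_\tau t^{M}\le\|\tilde b^\tau(t)\|_2\le N_\tau t^{\sigma_1}\qquad(2\tau\le t\le1),$$
where $M/t$ bounds both potentials. By \eqref{conf}, $\|\tilde b^\tau\|_{(t)}\le CN_\tau$. The difference of the two potentials is bounded, and it is $O(e^{-c/t})$ for $r\le1/4$. So Duhamel's formula gives $\|b^\tau-\tilde b^\tau\|_2\le CN_\tau e^{-c/t}$. For small $t$ this is less than half of the lower bound. By \eqref{conf}, a subsequence of $b^\tau/N_\tau$ converges to a solution $b\ne0$. The bounds extend to $t\ge1$, where the potential is integrable in time.

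For large times we use the argument of Agmon and Nirenberg \cite{AN}. In the similarity variables of Lemma~\ref{Lgauss} the potential is $O(1/t)$. The quotient $\mathsf q=\langle\mathcal Ab,b\rangle/\|b\|^2$ therefore satisfies
$$t\partial_t\mathsf q+\|(\mathcal A-\mathsf q)b\|^2/\|b\|^2\le Ct^{-2},\qquad t\partial_t\log\|b\|=-\mathsf q+O(1/t).$$
So $b$ never vanishes and $\mathsf q$ has a finite limit. Let $b_\delta$ be $b(t/\delta^2,y/\delta)$, normalized by $\|b_\delta(1)\|_{(1)}=1$. The polynomial bounds follow. By compactness, a subsequence converges to a nonzero solution of the heat equation whose norm is an exact power of $t$. This is an eigenmode of $\mathcal A$.
\end{proof}

\subsection{Transfer to large scales}

The amplified field oscillates like $e^{ix_3}$, so it dies out for $t\gg1$. A weak ripple on the flow converts a part of it into the moment $\mm$, which survives.

\begin{proposition}\label{Pconv}
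There exist $\delta$, a sequence $\tau\to0$, and an axisymmetric solution $U'=\hat u(t,y)e^{-ix_3}$ of the Navier--Stokes equations linearized at $U$, with the following properties. For every $n$, $\hat u$ and its pressure are $O(e^{-\nu t/4})$ in $H^n(\R^2)$ on $(0,\infty)$. If $B^z$ solves the induction equation with velocity $(U+zU')(t+\tau)$ and $B^z(1/L)=\Phi_{1/L}$, then
$$\bigl|\partial_z\mm(B^z(L))\big|_{z=0}\bigr|\ge c\,\tau^{-\sigma_1}.$$
\end{proposition}

\begin{proof}
Take $U'(0)=\curl(\varphi(y)e^{-ix_3})$, where $\varphi\in C_c^\infty(\{r>D\})$ is axisymmetric. Let $\hat u^0e^{-ix_3}=e^{\nu t\Delta}U'(0)$. For $t\le1$ the product $U\otimes\hat u^0$ and its derivatives are $O(\delta^{1/2}e^{-c_1D^2/t})$, with $c_1=c_1(\nu)$. By \eqref{Ubound}, the energy estimate from time $s$ onwards loses at most $C\exp(C\int_s^\infty\|U\|_\infty^2)\le Ce^{M'/s}$, uniformly in $\delta$. The same is true of Lemma~\ref{Lgauss} with $T=t+1$. We fix $D$ with $c_1D^2\gg M'+1$. Duhamel's formula from $t=0$ then defines $U'$, and after decreasing $c_1$ we have
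$$\|\hat u-\hat u^0\|_{H^n}\le C_n\delta^{1/2}e^{-c_1D^2/t-\nu t/4}.$$

\emph{A linear functional.} For a planar field $b(t,y)$ set $\widehat B=e^{-t}(b,i\div b)$ and
$$[b]^2=\int_0^\infty e^{-1/t-t/2}\bigl(\|b\|^2_{(t)}+\|\nabla b\|_{(t)}^2\bigr)dt .$$
Let $B'(t,y)$ solve $\partial_tB'-\Delta B'=\curl(U\times B'+\hat u\times\widehat B)$ with zero datum. The Gaussian weights give
$$|\hat u\times\widehat B|_{t+1}\le Ce^{-c_1D^2/t-t/2}\bigl(\|b\|_{(t)}+\|\nabla b\|_{(t)}\bigr).$$
Applying Lemma~\ref{Lgauss} to the dyadic pieces in time of this source, we get $|B'(t)|_{t+1}\le Ce^{-1/t}[b]$. Hence $\mm(B'(t))$ converges as $t\to\infty$, uniformly for $[b]\le1$, to
$$\mathcal C_\delta(b)=\mathcal C_0(b)+O(\delta^{1/2}[b]),\qquad\mathcal C_0(b)=-i\int_0^\infty\!\!\int\hat u^0\cdot(\widehat B\times\bar\ee)\,dy\,dt .$$

\emph{Choice of $\varphi$ and $\delta$.} Let $b=P(\nabla)G_t$ be as in Lemma~\ref{Lanc}. Let $\mathcal K$ be the fundamental solution of $1-\Delta$ in $\R^2$, and $H=(P(\nabla)\mathcal K,\ i\div P(\nabla)\mathcal K)$. Integrating in time, and then by parts,
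$$\mathcal C_0(b)=\frac{-i}{1+\nu}\int\varphi\cdot(\bar\ee\cdot\nabla)H\,dy .$$
The field $(\bar\ee\cdot\nabla)H$ is axisymmetric, and analytic for $y\ne0$. If it vanished for $r>D$, it would be supported at the origin. Then $1+|\xi|^2$ would divide the nonzero homogeneous polynomial $(\xi_1-i\xi_2)P(i\xi)$, which is impossible. So we can choose $\varphi$ with $\mathcal C_0(b)\ne0$. By Lemma~\ref{Lanc} and \eqref{conf}, $[b_\delta]$ is bounded. We may therefore fix $\delta$ with $\mathcal C_\delta(b_\delta)\neq0$.

\emph{Conclusion.} Let $\check b^\tau$ solve \eqref{beq} with $\check b^\tau(\tau+1/L)=\ee\,G_{1/L}$, and extend it by zero to earlier times. The horizontal part of $\Phi_T$ is $\frac12\ee\,\partial_3G_T$. Integrating the equation of $\partial_zB^z$ in $x_3$, we find that the derivative to be estimated equals $\frac i2e^\tau\mm(B'(L+\tau))$, with $b=\check b^\tau$.

At time $\tau+1/L$ we have $\|\check b^\tau-b^\tau\|_2\preceq L^{-1/2}$. By Lemma~\ref{Lup} and \eqref{conf}, for $t\ge2\tau$,
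$$\|\check b^\tau-b^\tau\|_{(t)}\preceq\varepsilon^{3/2}\Lambda,$$
which is $o(N_\tau)$. The interval $t\le2\tau$ is negligible in $[\,\cdot\,]$, because of the factor $e^{-1/t}$. So $\check b^\tau/N_\tau$ converges weakly to $b_\delta$ for the norm $[\,\cdot\,]$, and the derivative is $N_\tau(\frac i2\mathcal C_\delta(b_\delta)+o(1))$.
\end{proof}

\section{A cascade of vortices. Proof of Theorem~\ref{T3}}\label{S5}

\subsection{Axisymmetric stability of the column}

The crude energy estimate allows perturbations of the column to grow faster than any power of $1/\tau$. In the axisymmetric class there is a cancellation, similar to the one used by Gallay and Wayne for the Oseen vortex \cite{GW}.

\begin{lemma}\label{Lstab}
Let $0\le\alpha\le1$, and let $w$ be an axisymmetric solution of the Navier--Stokes equations linearized at $\alpha U$. Then $\|w(t)\|_2\preceq\|w(s)\|_2$ for $\tau\le s\le t\le2$.
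\end{lemma}

\begin{proof}
Take the Fourier transform in $x_3$. Let $\Theta=w_\phi/r$, $\xi=(\curl w)_\phi/r$ and $\psi=(q^2-\Delta_4)^{-1}\xi$, so that $w_r=-iqr\psi$. With $\mathcal T=\partial_t+i\alpha qW-\nu(\Delta_4-q^2)$, the equations are
$$\mathcal T\xi=i\alpha q(\psi\,\Xi+2\Omega\Theta),\qquad\mathcal T\Theta=i\alpha q\,\psi\,\zeta,$$
where $\Xi=-r\partial_r(r^{-1}\partial_rW)$ and $\zeta=2\Omega+r\partial_r\Omega$. We split $\Xi$ and $\zeta$ as we split $W$ and $\Omega$. Thus $\Xi^0=Ct^{-3}r^2e^{-\varrho}$ and $\zeta^0=Ct^{-1}e^{-\varrho}$, while $\Xi^1$ and $\zeta^1$ stay bounded in the Schwartz class. Write $\xi=\xi^0+\xi^1$ and $\Theta=\Theta^0+\Theta^1$, where
$$\mathcal T\xi^j=i\alpha q(\psi\,\Xi^j+2\Omega\Theta^j),\qquad\mathcal T\Theta^j=i\alpha q\,\psi\,\zeta^j,\qquad\xi^0(s)=\Theta^0(s)=0 .$$
Consider the norms, taken in $\R^2$,
$$A_1=\|\xi^1\|_1,\quad A_2=\|\Theta^1\|_\infty,\quad A_3=\|\xi^0\|_{(\nu t)},\quad A_4=\|\Theta^0\|_{(\nu t)}.$$
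Without the source terms, each of them would decay at least like $e^{-\nu q^2t}$; compare \eqref{sign}. Let $\psi^j=(q^2-\Delta_4)^{-1}\xi^j$. Newton's formula in $\R^4$ gives $\|\psi^j\|_\infty\le C\|\xi^j\|_1$. So $\|\psi\|_\infty\le CA$, where $A=A_1+\sqrt tA_3$.

The dangerous term is $\psi^0\Xi^0$, in the equation for $A_3^2$. It vanishes, because $(q^2-\Delta_4)^{-1}$ is self-adjoint in $L^2(r^3dr)$:
$$\operatorname{Re}\int iq\,\psi^0\,\Xi^0\,\overline{\xi^0}\,e^\varrho\,r\,dr=Ct^{-3}\operatorname{Re}\Bigl(iq\int\psi^0\overline{\xi^0}\,r^3dr\Bigr)=0 .$$
We also have $\|\Omega\|_1\le Ct^{-1/2}$ and $\|\Omega\|_\infty\le C/t$. Hence the four quantities $(\partial_t+\nu q^2)A_k$ are bounded, in order, by $C|q|$ times
$$A+t^{-1/2}A_2,\qquad A,\qquad t^{-3/2}A_1+t^{-1}A_4,\qquad t^{-1/2}A .$$
Therefore $\mathcal E=A_1+A_2+tA_3+\sqrt tA_4$ satisfies
$$\partial_t\mathcal E\le\bigl(1/t+C|q|t^{-1/2}-\nu q^2\bigr)\mathcal E .$$
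The integral of the last two terms over $[s,t]$ is at most $2C|q|\sqrt{t-s}-\nu q^2(t-s)\le C^2/\nu$. So $\mathcal E(t)\preceq\mathcal E(s)$, uniformly in $q$.

The energy identity gives $\partial_t\|w\|_2\le C\|w_r\nabla U\|_2\preceq|q|\mathcal E$ for each Fourier mode. For a datum $w(s)=\P f$, the fields $\xi(s)$ and $\Theta(s)$ can be computed from $f$. Summing over $q$, we obtain $\|w(t)\|_2\preceq\|(1+r^2)f\|_{H^5}$. For a general datum we subtract its heat flow, which leaves a source of this form, localized by $U$. This gives $\|w(t)\|_2\preceq\|w(s)\|_{H^6}$, and smoothing concludes the proof.
\end{proof}

\subsection{The velocity field}

Let $z\in\mathbb C$, with $|z|=\varepsilon$, to be chosen later, and let $u^\sharp(t)=(U+zU'+\overline{zU'})(t+\tau)$. Write $U=\curl\Psi$, where $\Psi$ is the heat flow of an integrable axisymmetric field supported in $\{r\le\delta\}$. Write also $zU'+\overline{zU'}=\curl\Psi'$, where $\Psi'=(1-\Delta_y)^{-1}\curl(zU'+\overline{zU'})$. Our building block is the smooth, compactly supported field
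$$u^*(t,x)=\chi(t/L)\curl\bigl(\chi(x/L)\Psi(t+\tau)+\chi(\varepsilon x)\Psi'(t+\tau)\bigr)\qquad(t\ge0).$$
For $J=0$ and for $J=\infty$, we look for a solution of the Navier--Stokes equations close to
$$\sum_{j\le J}\lambda^{-j}u^*(t/\lambda^{2j},x/\lambda^j).$$
Let $I=[L/\lambda^2,L]$. We rescale each time interval $\lambda^{2n}I$, $n\le J$, to $I$. The terms with $j<n$ have already vanished, and the sum becomes
$$V_n=\sum_{0\le j\le J-n}\lambda^{-j}u^*(t/\lambda^{2j},x/\lambda^j)=u^*+O_*(1/\lambda).$$
Its residual satisfies
\begin{equation}\label{resid}
\|\partial_tV_n-\nu\Delta V_n+\P(V_n\cdot\nabla V_n)\|_2\preceq\varepsilon^{3/2}(1+t)^{-1}\qquad(t\in I).
\end{equation}
To see this, use $\|\nabla^k\Psi(t)\|_{L^2(\R^2)}\le Ct^{-(k+1)/2}$ and cut off the pressures as well. Each error coming from the column contains a derivative of a cutoff, hence a factor $1/L$, and it extends over a length $L$. Each error involving the ripple contains a factor $\varepsilon^2e^{-\nu t/4}$, and it extends over a length $1/\varepsilon$. The errors involving $j\ge1$ are $O_*(L^{1/2}/\lambda)$.

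\begin{lemma}\label{Lstab2}
Axisymmetric solutions of the Navier--Stokes equations linearized at $V_n$ satisfy $\|w(t)\|_2\preceq\|w(s)\|_2$ for $s\le t$ in $I$.
\end{lemma}

\begin{proof}
Since $\int_1^L\|V_n\|_\infty^2\le C$, we may assume $t\le1$. Then $V_n=\chi(x_3/L)U+O_*(\varepsilon)$ in $L^\infty$, where $U$ stands for $U(t+\tau)$. Take a partition of unity $(\phi_k(x_3))$ with $m$ elements, such that $|\phi_k'|+|\phi_k''|\le Cm/L$ and $|\chi(x_3/L)-\alpha_k|\le C/m$ on the support of $\phi_k$, for some constants $\alpha_k\in[0,1]$.

Put $w_k=\P(\phi_kw)$ and $g_k=\phi_kw-w_k=\nabla\Delta^{-1}(\phi_k'w_3)$. Then $\|g_k\|_2\le\|w\|_2$ and $\|\nabla g_k\|_2\le C(m/L)\|w\|_2$. Ladyzhenskaya's inequality on horizontal planes gives $\|\,|U|g_k\|_2\preceq(m/L)^{1/2}\|w\|_2$. The pressure is $O_*(\|w\|_2)$ in $L^2$. Hence $w_k$ solves the equations linearized at $\alpha_kU$, with a source $\P(f_k+\div F_k)$ such that
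$$\|f_k\|_2+\|F_k\|_2\preceq m^{-1}\|w_k\|_2+\bigl(\varepsilon+(m/L)^{1/2}\bigr)\|w\|_2 .$$
Apply Lemma~\ref{Lstab} and smoothing. If $m\simeq\tau^{-N}$ with a large absolute $N$, the first term is absorbed, and $\sup\|w_k\|_2\preceq\|w(s)\|_2+\varepsilon\sup\|w\|_2$. It remains to sum over $k$, since $w=\sum w_k$.
\end{proof}

We seek the solution on the $n$-th interval in the form $V_n+w_n$, with the matching condition $w_n(L/\lambda^2,x)=\lambda w_{n-1}(L,\lambda x)$. We use the norm
$$\|w\|_X=\sup_{t\in I}\frac{\|w(t)\|_2+t^{3/4}\|w(t)\|_\infty}{\min\{1;t^{1/4}\}} .$$
Given an axisymmetric sequence $(w_n)$, let $\tilde w_n$ solve the equations linearized at $V_n$, with the above initial value, and with the sources given by the residual and by $w_n\otimes w_n$. Smoothing holds on intervals $[s,s+\tau^3s]$. By Lemma~\ref{Lstab2}, a source $\P\div F(s)$ therefore contributes $O_*((t-s)^{-1/2}+s^{-1/2})\|F(s)\|_2$ to $\|\tilde w_n(t)\|_2$. Smoothing just before time $t$ then gives the $L^\infty$ bound. Together with \eqref{resid}, this yields
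$$\|\tilde w_n\|_X\preceq L^{-1/4}\|w_{n-1}\|_X+\|w_n\|_X^2+\varepsilon^{3/2},$$
and the corresponding estimate for differences. So there is a unique small fixed point in $\ell^\infty(X)$, and $\|w_n\|_X\preceq\varepsilon^{3/2}$.

For $J=\infty$, uniqueness shows that $w_n$ does not depend on $n$. We obtain a discretely self-similar solution $\bar u$. For $J=0$ we obtain a solution $u^\flat\in C([0,L];L^2)$, whose datum
$$u_\star=\sum_{j\le0}\lambda^{-j}u^*(0,x/\lambda^j)$$
has compact support and is $O(1/|x|)$. At time $L$ only the small term $w_0$ remains. So $u^\flat$ extends globally, with $\|u^\flat\|_2+t^{3/4}\|u^\flat\|_\infty\preceq\varepsilon^{3/2}$ for $t\ge L$.

The distances $d_n$ in $X$ between the two fixed points are bounded, and $d_n\le\frac13(d_{n-1}+d_n)+o(1)$ as $n\to-\infty$. Hence $d_n\to0$, and
\begin{equation}\label{asym}
\sqrt t\,\|u^\flat(t)-\bar u(t)\|_\infty\to0\qquad(t\to0).
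\end{equation}
Finally, let $\varpi=t^{-1/2}(1+|x|/\sqrt{1+t})$. Each of the fields $u=V_n+w_n$ satisfies, on $I$,
\begin{equation}\label{adm}
\|u-u^*\|_\infty\preceq\varepsilon^{3/2}t^{-1/2},\qquad|u-u^\sharp|\preceq\varepsilon^{3/2}\varpi .
\end{equation}

\subsection{The magnetic field}

In this subsection all magnetic fields are divergence-free and of mode one. We measure them by $|B|=|B(t)|_T$, where $T=t+(\lambda\tau)^{-2}$ for $t<1$ and $T=t+\tau^{-2}$ for $t\ge1$. The rescaling $B\mapsto\lambda B(\lambda\,\cdot)$, from the end of $I$ to its beginning, multiplies both $|B|$ and $\mm(B)$ by $\lambda^{-3}$.

\begin{lemma}\label{Lper}
Let $V$ be a complex axisymmetric field such that
$$\|V\|_\infty\le C\min\{(t+\tau)^{-1};t^{-3/2}\}+\varepsilon t^{-1/2},\qquad|V-U(t+\tau)|\le\tau^{N_0}\varpi,$$
where $N_0$ is a large absolute exponent. If $B$ solves the induction equation with velocity $V$ and $|B(1/L)|\le1$, then $|B(L)|\preceq\Lambda$. If two such velocities differ by $O_*(\varepsilon^{3/2}\varpi)$, the values of $B(L)$ differ by $O_*(\varepsilon^{3/2}\Lambda)$.
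\end{lemma}

\begin{proof}
On $[1/L,\tau^2]$ and on $[1,L]$ we have $\J(\|V\|_\infty)\le C$. There Lemma~\ref{Lgauss} propagates both estimates, with a loss $O_*(1)$.

On $[\tau^2,1)$ the same lemma gives $|B|\le e^{C/\tau}$. So the region $|x|>1/\tau$ contributes $O(e^{-1/\tau})$ both to $\|(1+|x|)B\|_2$ and to $\|B\|_{(1+\tau^{-2})}$. Up to this error, these two norms are $O_*(\|B\|_2)$. Let $\mathcal S=\sup(t+\tau)^{-\sigma}\|B(t)\|_2$ on this interval. Duhamel's formula around $U$, Lemma~\ref{Lup} and smoothing give $\mathcal S\preceq\Lambda+\tau^{N_0}\mathcal S$, whence $\mathcal S\preceq\Lambda$. The same formula gives the estimate for the difference.
\end{proof}

We can now choose $z$. Let $\mathcal M(z,z')$ be the value of $\mm(B(L))$ for the velocity $(U+zU'+z'\overline{U'})(t+\tau)$ and the datum $B(1/L)=\Phi_{1/L}$. This function is holomorphic and $O_*(\Lambda)$ on a polydisc of radius $c\tau^{N_0}$. The mean value of $\mathcal M(z,\bar z)/z$ on the circle $|z|=\varepsilon$ is therefore $\partial_z\mathcal M(0,0)+O_*(\varepsilon\Lambda)$. By Proposition~\ref{Pconv}, there is $z$ on this circle such that
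$$|\mathcal M(z,\bar z)|\ge\varepsilon^{1.1}\Lambda .$$
(Averaging over a phase to isolate one transfer coefficient is also used in \cite{Row}.)

\begin{proposition}\label{Pcone}
Let $B$ solve the induction equation on $I$ with a velocity $V_n+w_n$. If the condition $|\mm(B)|\ge\varepsilon^{1.2}|B|$ holds at the beginning of $I$, then it holds at the end, and $|\mm(B)|$ has been multiplied by at least $\lambda^5$.
\end{proposition}

\begin{proof}
Normalize the initial moment to $1$. On each of the intervals $[L^{-7},L^{-4}]$ and $[L^{-4},L^{-1}]$ we have $\J(\|u\|_\infty)\preceq\varepsilon^{3/2}$, by \eqref{adm}. Compare $B$ with the heat flow by Lemma~\ref{Lgauss}, and use the spectral gap of $\mathcal A$. On each interval this gives
$$B(\text{end})=\mm(B(\text{start}))\,\Phi_T+O_*\bigl(\varepsilon^{3/2}|B(\text{start})|\bigr).$$
After the first interval $B=\Phi_T+o(1)$. After the second, $B(1/L)=\alpha\Phi_{1/L}+O_*(\varepsilon^{3/2})$ with $\alpha=1+o(1)$. Lemma~\ref{Lper} and \eqref{adm} now give
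$$|B(L)|\preceq\Lambda,\qquad\mm(B(L))=\alpha\mathcal M(z,\bar z)+O_*(\varepsilon^{3/2}\Lambda).$$
So $|\mm(B(L))|\ge\frac12\varepsilon^{1.1}\Lambda$, and both claims follow from \eqref{param}.
\end{proof}

From now on $\tau$ is fixed. Solve the induction equation with velocity $u^\flat$, starting from the rescaled $\Phi_T$ at the beginning of the interval of index $-k$, and normalize by $\mm(B(L))=1$. By Proposition~\ref{Pcone}, the rescaled solution is $O(\lambda^{2n})$ on the interval of index $n$, uniformly in $k$. Letting $k\to\infty$, we obtain a solution $B^\flat$ on $(0,\infty)$ such that
$$\|B^\flat(t)\|_2+\|B^\flat(t)\|_\infty\le C\sqrt t\quad(t\le L),\qquad\mm(B^\flat(L))=1,\qquad|B^\flat(L)|\le\varepsilon^{-1.2}.$$
On $[L,\infty)$ we have $\J(\|u^\flat\|_\infty)\preceq\varepsilon^{3/2}$. So Lemma~\ref{Lgauss} gives $|\mm(B^\flat(t))|\ge1/2$ for all $t\ge L$.

Apply Lemma~\ref{Lkato} with $V=u^\flat\mathbf 1_{t>T}$ and the source $\curl(u^\flat\times B^\flat)\mathbf 1_{t<T}$. For $T\ge L$ we get
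\begin{equation}\label{tail}
\int_T^\infty\|u^\flat\times B^\flat\|_1\,dt\le CT^{-1/4}\int_0^T\|u^\flat\times B^\flat\|_1\,dt .
\end{equation}
So $u^\flat\times B^\flat$ is integrable. Its integral is not zero, because $\mm(B^\flat(t))=-i\bar\ee\cdot\int_0^t\!\int u^\flat\times B^\flat$. We replace $B^\flat$ by its real or its imaginary part, so as to keep this property.

\subsection{End of the proof of Theorem~\ref{T3}}

The Lorentz force of $B^\flat$ is not axisymmetric, and it may excite faster instabilities. The next lemma cancels them. Let $\mathcal F_T$ be the space of tensor fields normed by $\sup_{0<t<T}t^{1/2-\beta}\|Y(t)\|_\infty$. Such fields satisfy $\|\Sb Y(t)\|_\infty\le Ct^\beta\|Y\|$. Set
$$\mathcal N_ZY=Y+2Q(Z,\Sb Y).$$

\begin{lemma}\label{Linv}
There is $\beta\in(0,1/2)$ with the following property. Suppose that $\|Z(t)\|_\infty\le C\min\{t^{-1/2};t^{-3/4}\}$ and that $\sqrt t\,\|Z-(\bar u,0)\|_\infty\to0$ as $t\to0$. Then $\mathcal N_Z$ has a bounded right inverse on $\mathcal F_\infty$, hence on each $\mathcal F_T$.
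\end{lemma}

\begin{proof}
Given $F\in\mathcal F_\infty$, we must solve the linearized system $w=\Sb(F-2Q(Z,w))$ with $\|w(t)\|_\infty\le Ct^\beta\|F\|$, linearly in $F$.

Take first $Z=(\bar u,0)$. Let $\mathcal P$ be the linearized flow over $I$, followed by the rescaling, acting on $L^\infty$. Its heat part has norm at most $\lambda$. Its Duhamel part is compact, by smoothing and because $\bar u\to0$ at spatial infinity, uniformly on $I$. So the spectrum of $\mathcal P$ is discrete outside the disc of radius $\lambda$. Choose $\beta$ so that it avoids the circle of radius $\lambda_1=\lambda^{1+2\beta}$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle.

The rescaled values of $w$ at the beginning of the successive intervals must solve $x_{n+1}=\mathcal Px_n+y_n$, where $\|y_n\|\le C\lambda_1^n\|F\|$. A solution of size $O(\lambda_1^n)$ is
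$$x_n=\sum_{k<n}\mathcal P^{n-1-k}\Pi_-y_k-\sum_{k\ge n}\mathcal P^{n-1-k}\Pi_+y_k ,$$
and this is the required bound.

For general $Z$, a Neumann series gives $w$ on a short interval $(0,T_0]$. We continue it by solving the Cauchy problem. The bound $Ct^\beta$ persists, because $\sqrt t\,\|Z(t)\|_\infty\to0$ as $t\to\infty$.
\end{proof}

By \eqref{asym}, the lemma applies to $Z^\flat=(u^\flat,0)$. For small $s>0$ we look for a solution on $(0,L)$ of the form $Z=Z^\flat+w$, with $w=(0,sB^\flat)-\Sb Y$. Equation \eqref{IE} holds as soon as $\mathcal N_{Z^\flat}Y=Q(w,w)$. The contraction principle gives a solution $Y=O(s^2)$ in $\mathcal F_L$. Since $Y=Q(w,w)-2Q(Z^\flat,\Sb Y)$ and $Z^\flat,B^\flat\in L^\infty_tL^2$, the iterates are also $O(s^2)$ in $L^\infty_tL^2$. Thus $Z\in C([0,L];L^2)$, and $Z(0)=(u_\star,0)$.

At time $L$ the solution is small in $L^2\cap L^\infty$. It extends globally with the decay $t^{-3/4}$, uniformly in $s$. As $s\to0$, the field $s^{-1}u\times B$ tends to $u^\flat\times B^\flat$ in $L^1((0,T)\times\R^3)$ for each $T$. Estimate \eqref{tail} also holds for $Z$, so the convergence takes place in $L^1((0,\infty)\times\R^3)$. Hence $\mathbf m\ne0$ for small $s$. This proves Theorem~\ref{T3}. Note that Lemma~\ref{Linv} applies to $Z$. \qed

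\section{Instantaneous spreading of the magnetic field}\label{S6}

We prove Theorem~\ref{T2}. For $j\ge j_0$, with $j_0$ large, set
$$x_j=2^je_1,\qquad\ell_j^{\,3/p-1}=2^{-j\theta}/j,\qquad Z_j(t,x)=\ell_j^{-1}Z\bigl(t/\ell_j^2,(x-x_j)/\ell_j\bigr),\qquad\bar Z=\sum_jZ_j .$$
Then $\bar Z(0)=(u_0,0)$ with $u_0\in L^2\cap L^p_\theta$, and $\sum\|Z_j(t)\|_2\le C$. The balls $D_j=\{|x-x_j|<2^j/5\}$ are disjoint. Corollary~\ref{Cfar} gives, for $t\le T$,
\begin{equation}\label{sep}
|Z_j|\le Ct^{-1/2}\ \text{ everywhere},\qquad|Z_j|\le C2^{-j}\sqrt t\ \text{ for }|x-x_j|\ge2^j/10 .
\end{equation}

\subsection{Superposition}

The operators $\mathcal N_{Z_j}$ have right inverses $\mathcal R_j$ on $\mathcal F_T$. They are uniformly bounded, because a change of scale multiplies the norm of $\mathcal F_\infty$ by a constant. For $F$ of norm one, set
$$Y_j=\mathcal R_jF-F=-2Q(Z_j,\Sb\mathcal R_jF),$$
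so that $|Y_j|\le Ct^\beta|Z_j|$. By \eqref{sep} and the kernel bound of Section~\ref{S2}, $|\Sb Y_j|\le Ct^\beta$ everywhere and $|\Sb Y_j|\le C2^{-j}t^\beta$ outside $D_j$. Now
$$\mathcal N_{\bar Z}\Bigl(F+\sum_jY_j\Bigr)=F+2\sum_{j\ne k}Q(Z_j,\Sb Y_k),$$
and the last sum has norm $O(2^{-j_0})$. So $\mathcal N_{\bar Z}$ has a right inverse, bounded uniformly for large $j_0$.

The field $v=\bar Z-\Sb Y$ solves \eqref{IE} if
$$\mathcal N_{\bar Z}Y=\sum_{j\neq k}Q(Z_j,Z_k)+Q(\Sb Y,\Sb Y).$$
By \eqref{sep} the first term on the right is $O(2^{-j_0})$ in $\mathcal F_T$. The contraction principle gives a solution $Y=O(2^{-j_0})$. As before, the iterates are bounded in $L^\infty_tL^2$. So $v=(u,B)$ is a Leray solution on $[0,T]$, smooth for $t>0$, and it can be continued as a Leray solution afterwards. Moreover
\begin{equation}\label{close}
|v-Z_j|\le C2^{-j_0}\qquad\text{on }(0,T]\times D_j .
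\end{equation}

\subsection{The lower bound}

The error in \eqref{close} is much larger than the field we want to detect. We therefore return to the induction equation. For large $M$, let $\mathcal Q_j=\{t\le M\ell_j^2,\ |x-x_j|\le M\ell_j\}$. In $(0,T)\times D_j$ write
$$u\times B=V\times B+E,\qquad V=u\,\mathbf 1_{D_j}(1-\mathbf 1_{\mathcal Q_j}),\qquad E=u\times B\,\mathbf 1_{\mathcal Q_j}.$$
The quantity $\kappa(Z_j(1-\mathbf 1_{\mathcal Q_j}))$ does not depend on $j$. It tends to zero as $M\to\infty$, by the decay $t^{-3/4}$ for large times and by \eqref{far}, applied to $Z$ with $\epsilon=0$, for bounded times. In view of \eqref{close}, $\kappa(V)$ is as small as we wish when $M$ and $j_0$ are large.

Again by \eqref{close}, $E$ differs from the corresponding field built on $Z_j$ by $O(\ell_j^4)$ in $L^1_{t,x}$, for fixed $M$. So, as $j\to\infty$, the quantity $\ell_j^{-3}\|E\|_{L^1_{t,x}}$ is eventually bounded independently of $M$, and $\ell_j^{-3}\iint E$ converges to a vector that is close to $\mathbf m$ if $M$ is large.

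Apply Lemma~\ref{Lkato} to $B$ multiplied by a cutoff adapted to $D_j$. Given $\epsilon>0$, we can fix $M$ and $j_0$ so that, for each $t\in(0,T]$ and all large $j$,
$$\bigl|B(t,x)-\ell_j^3\curl(\mathbf m\,G_t)(x-x_j)\bigr|\le\epsilon\,\ell_j^3t^{-2}+Ce^{-c4^j}\qquad(|x-x_j|\le\sqrt t).$$
Choose $\epsilon$ small compared with $|\mathbf m|$. Then, for all large $j$,
$$\|B(t)\|_{L^p(|x|>2^{j-1})}\ge c(t)\,\ell_j^3=c(t)\,j^{-p^*}2^{-jp^*\theta}.$$
Thus $\theta_p(B(t))\le p^*\theta$. Theorem~\ref{T1} gives the opposite inequality, and Theorem~\ref{T2} is proved. \qed

\end{document}
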